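\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\Ltil}{\widetilde{\Lambda}}
\newcommand{\ud}{\underline{\dim}\,}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\setlength{\parindent}{0pt}
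\setlength{\parskip}{7pt}

\title{Super Caldero--Chapoton map for marked surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}anak\c{c}\i, Fedele, Garcia Elsener and Serhiyenko computed the super lambda lengths of a polygon, triangulated without internal triangles, from modules tensored with the dual numbers. We construct a super CC-map for every marked surface, every ideal triangulation and every spin structure. One formula defines it on all modules over the gentle algebra of the triangulation. The map is multiplicative, sends arcs to their super lambda lengths and band modules to supertraces, and does not depend on the triangulation.
\end{abstract}

\maketitle

\section{Introduction}

The Caldero--Chapoton map \cite{CC,Pa} writes a cluster variable as a generating function for the Euler characteristics of submodule Grassmannians. For a triangulated surface without punctures, the cluster variables correspond to arcs \cite{FST}, and the relevant modules are string modules over a gentle algebra \cite{ABCP,BZ}.

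The decorated super Teichm\"uller theory of Penner and Zeitlin \cite{PZ} attaches a super lambda length to each arc and an odd variable to each triangle. Musiker, Ovenhouse and Zhang expanded the super lambda lengths of a polygon using $T$-paths \cite{MOZ1}, double dimer covers \cite{MOZ2} and $\mathrm{OSp}(1|2)$ holonomy matrices \cite{MOZ3}. The matrices apply to other surfaces through the universal cover. Musiker \cite{Mu} used them to obtain signed double dimer formulae for the once-punctured torus and for certain annuli.

A representation theoretic formula was found by \c{C}anak\c{c}\i, Fedele, Garcia Elsener and Serhiyenko \cite[Theorem 6.6]{CFGS}. It uses the submodules of $\widetilde M=M\otimes\C[\epsilon]/(\epsilon^2)$, and it holds for a polygon triangulated without internal triangles, with the default orientation. In that setting each non-empty Grassmannian $\Gr_\be(\widetilde M)$ of an indecomposable $M$ is a point. They observe that the formula is not multiplicative on direct sums \cite[Remark 6.9]{CFGS}. On an annulus it fails even for arcs, see Example~\ref{ex}.

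In this article we remove the restrictions on the surface, the triangulation, the orientation and the module. The odd factor has to vary along the Grassmannian. A submodule $N\subseteq\widetilde M$ has a homology $F(N)=\ker(\epsilon|_N)/N\epsilon$. We attach to it a signed product $\mu(F(N))$ of odd variables, and integrate with respect to the Euler characteristic:
\begin{equation}\label{eq:CC}
CC(\widetilde M)=X^{\ind M}\sum_{\be}\Big(\int_{\Gr_\be(\widetilde M)}\mu(F(N))\,d\chi\Big)\prod_{i=1}^n\sqrt{x_i}^{\,\langle S_i,\be\rangle}.
\end{equation}

\textbf{Theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:flip}).} \textit{Let $T$ be any ideal triangulation of any marked surface, with any orientation of its arcs. The map \eqref{eq:CC} is multiplicative on direct sums, and $CC(\widetilde{M_\gamma})$ is the super lambda length of $\gamma$ for every arc $\gamma\notin T$. For the band modules of a closed curve $\gamma$ with holonomy matrix $H_\gamma$,
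\[\sum_{m\geq0}CC(\widetilde{B_{\gamma,\lambda,m}})\,z^m=\exp\sum_{\ell\geq1}\str(H_\gamma^\ell)\frac{z^\ell}{\ell}.\]
The value of $CC$ on any module is invariant under super Ptolemy transformations.}

We first define $\mu$ through indecomposable summands. The formula for arcs can also be written without decomposing any module, because the signs have a homological meaning.

\textbf{Theorem (Theorem~\ref{thm:hom}).} \textit{In the formula for an arc, $\mu(L)$ may be replaced by $(-1)^{\dim\End L}\,\mu_{\ud L}$ when the complex that $L$ defines around each triangle has homology of dimension at most one, and by $0$ otherwise. Here $\mu_\be$ is an explicit signed monomial depending only on $\be$ and the oriented triangulation.}

The functor $F$ and the use of the dual numbers come from \cite{CFGS,RZ}. Our transfer matrices are a variant of those in \cite{MOZ3}, and our torus actions are those of Cerulli Irelli \cite{CI} and Poettering \cite{Po}. As in \cite{CFGS}, we compute the even generators only. When there are punctures we use ordinary arcs, for which \cite{PZ} defines super lambda lengths, and the gentle algebra of $T$. We do not treat notched arcs or non-degenerate potentials on punctured surfaces.

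Section~\ref{sec:surf} expresses super lambda lengths as sums over states. Section~\ref{sec:rep} describes the modules and their indices. In Section~\ref{sec:dual} we define $\mu$ and the super CC-map, and prove the closed formula for $\mu$. Section~\ref{sec:loc} reduces the integrals to sums over states, and Section~\ref{sec:CC} contains the main results.

\section{Super lambda lengths on marked surfaces}\label{sec:surf}

\subsection{Oriented triangulations}
Let $S$ be a compact connected oriented surface with finitely many marked points, at least one on each boundary component. Punctures and empty boundary are allowed. Let $T$ be an ideal triangulation \cite{FST} with arcs $1,\dots,n$, possibly with self-folded triangles. We regard $S$ as glued from triangles, so that each arc consists of two distinct \emph{sides}. The notation $\Delta=(p,q,r)$ lists the sides of a triangle anticlockwise.

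Orient the arcs arbitrarily. Every spin structure is represented in this way \cite{PZ}. There is an even coordinate $x_i$ with positive body for each arc, and an odd coordinate $\theta_\Delta$ for each triangle. For a side $p$ we write $x_p$ for the coordinate of its arc, with $x_p=1$ on the boundary. Our formulae lie in $\mathbb R[x_i^{\pm1/2}]\otimes\bigwedge[\theta_\Delta]$, whose elements we view as functions of the coordinates.

Let $e$ be an arc whose sides lie in different triangles. These form a quadrilateral with corners $A,B,C,D$ in anticlockwise order, where $e$ points from $A$ to $C$. Put $a=DA$, $b=CD$, $c=BC$ and $d=AB$, and let $\sigma,\theta$ be the odd coordinates of $ABC$, $ACD$. The \emph{flip} replaces $e$ by the arc $f$ pointing from $B$ to $D$, and reverses the arc containing the side $b$. We use the same letter for a side and its even coordinate. The coordinates of $f$, $BCD$ and $ABD$ are given by the \emph{super Ptolemy relations} \cite{PZ,MOZ3}
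\begin{equation}\label{eq:ptolemy}
ef=ac+bd+\sqrt{abcd}\,\sigma\theta,\qquad
\sigma'=\frac{\sqrt{bd}\,\sigma-\sqrt{ac}\,\theta}{\sqrt{ef}},\qquad
\theta'=\frac{\sqrt{bd}\,\theta+\sqrt{ac}\,\sigma}{\sqrt{ef}}.
\end{equation}
Since $ef-ac-bd$ annihilates $\sigma$ and $\theta$, they imply
\begin{equation}\label{eq:inverse}
\sigma'\theta'=\sigma\theta,\qquad \sqrt{ef}\,\sigma=\sqrt{bd}\,\sigma'+\sqrt{ac}\,\theta',\qquad \sqrt{ef}\,\theta=\sqrt{bd}\,\theta'-\sqrt{ac}\,\sigma'.
\end{equation}
Flipping $f$ is the same operation with the labels rotated by a quarter turn. By \eqref{eq:inverse}, the combined effect of the two flips is to reverse $a,b,e$ and to negate $\theta$.

Any two ideal triangulations are related by flips \cite{FST}. The \emph{super lambda length} $x_\gamma$ of an arc $\gamma$ is its coordinate after flipping to a triangulation that contains it.

\subsection{Curves and states}
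Curves are taken up to homotopy avoiding the marked points, and they may cross themselves. An \emph{open curve} joins two marked points, and is neither contractible nor homotopic to an arc of $T$ or a boundary segment. A \emph{closed curve} is required not to contract to a point or to a puncture. We always use the representative that never leaves a triangle through the side by which it entered. If the curve is open, this representative starts and ends at the corners opposite the first and last sides crossed.

A passage through $(p,q,r)$ from $p$ to $q$ is a \emph{right turn}, and one from $q$ to $p$ is a \emph{left turn}. The quiver $Q$ has the arcs as vertices, and an arrow $p\to q$ for each such pair of consecutive sides not on the boundary. A curve $\gamma$ gives a quiver $\Gamma_\gamma$, which is a path or a cycle. It has a vertex for each crossing and an arrow for each passage, pointing forwards for right turns and backwards for left turns. The natural map $\pi\colon\Gamma_\gamma\to Q$ is an \emph{immersion}: it is injective on the arrows leaving any vertex, and on those entering it.

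\begin{definition}\label{def:wt}
Let $\kappa(\gamma)=(-1)^{t+t'}$, where $t$ is the number of right turns of $\gamma$, and $t'$ is the number of times it crosses an arc from the left of that arc to its right. Put
\[\wt(\gamma)=\begin{cases}\kappa(\gamma)\,\theta_\Delta\theta_{\Delta'}&\text{if $\gamma$ is open, starting in $\Delta$ and ending in $\Delta'$,}\\ -\kappa(\gamma)&\text{if $\gamma$ is closed.}\end{cases}\]
The weight of a finite collection of curves is the product of their weights.
\end{definition}

Reversing $\gamma$ changes $\kappa(\gamma)$ exactly when $\gamma$ is open. Hence $\wt(\gamma)$ does not depend on the direction of $\gamma$.

A \emph{state} of $\gamma$ is a function $\nu$ from the vertices of $\Gamma_\gamma$ to $\{0,1,2\}$ that weakly increases along arrows. Each component of the full subquiver on $\nu^{-1}(1)$ is the quiver of a curve. Let $\wt(\nu)$ be the weight of this collection of curves. Define
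\[\hat y_j=\prod_{j\to i}x_i\prod_{i\to j}x_i^{-1},\qquad
X_\gamma=\prod_{k}x_{\pi(k)}^{-1}\prod_{\text{arrows }p\to q\text{ of }\Gamma_\gamma}x_p\ \prod_{\text{ends of }\gamma}x_p .\]
Here $k$ runs over the crossings. For an end, $(p,q,r)$ is the triangle containing it and $q$ is the side crossed. Finally, set
\[Z(\gamma)=X_\gamma\sum_{\nu}\wt(\nu)\prod_k\hat y_{\pi(k)}^{\,\nu(k)/2}.\]
If $\gamma$ is an arc of $T$, we set $Z(\gamma)=x_\gamma$.

\subsection{Transfer matrices}
Index rows and columns by $0,1,2$. Put $\rho=\mathrm{diag}(1,-1,1)$ and $(Y^\dagger)_{uv}=(-1)^{uv}Y_{vu}$. In a triangle $(p,q,r)$ with odd coordinate $\theta$, the right turn from $p$ to $q$ is given the matrix
\[R(p,q,r;\theta)=\begin{pmatrix}x_p&\sqrt{x_px_r}\,\theta&x_r\\0&-\sqrt{x_px_q}&\sqrt{x_qx_r}\,\theta\\0&0&x_q\end{pmatrix},\]
and the left turn from $q$ to $p$ is given $R(p,q,r;\theta)^\dagger$. A crossing of the arc $i$ is given $x_i^{-1}\rho$ if it goes from left to right, and $x_i^{-1}\mathrm{Id}$ otherwise. An end opposite $q$ is given the vector $(x_p,\sqrt{x_px_r}\,\theta,x_r)$, as a row at the start of the curve and as a column at its finish.

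Let $H_\gamma$ be the ordered product of these along $\gamma$, beginning with a crossing if $\gamma$ is closed. Write $\str H=H_{00}-H_{11}+H_{22}$.

\begin{lemma}\label{lem:matrix}
We have $Z(\gamma)=H_\gamma$ if $\gamma$ is open, and $Z(\gamma)=\str H_\gamma$ if $\gamma$ is closed.
\end{lemma}
\begin{proof}
Split each $\hat y_j$ into the two factors coming from the sides of $j$. An arrow $p\to q$ with values $u\leq v$ then contributes $x_p(x_q/x_r)^{u/2}(x_r/x_p)^{v/2}$ to $Z(\gamma)$. An end with value $v$ contributes $x_p(x_r/x_p)^{v/2}$. These are the monomials in the entries above, and $R_{uv}=0$ for $u>v$. So the terms of the matrix product correspond to states and have the correct monomials.

A maximal run of $1$'s contributes, in order, the odd variable of the triangle before it, the sign $\kappa$ of the run, and the odd variable of the triangle after it. This is its weight.

If $\gamma$ is closed, two further cases occur, both inside $H_{11}$. The constant state $1$ contributes $\kappa(\gamma)$. Any other run through the first crossing has its two odd variables at opposite ends of the product, and reordering them costs a sign. The sign in the supertrace gives the correct weight in both cases.
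\end{proof}

For the equality $Z(\gamma)=x_\gamma$ below, compare \cite[Theorem 3.10]{MOZ3}. We give a direct proof, which fixes all signs and includes closed curves.

\begin{proposition}\label{prop:flip}
The element $Z(\gamma)$ is invariant under flips. In particular, $Z(\gamma)=x_\gamma$ for every arc $\gamma$.
\end{proposition}
\begin{proof}
For distinct sides $s,s'$ of the quadrilateral, let $Y(s,s')$ and $Y'(s,s')$ be the products of matrices for a path from $s$ to $s'$ inside it, before and after the flip. Put $\rho_b=\rho$, and $\rho_s=\mathrm{Id}$ for $s\ne b$. We claim that
\begin{equation}\label{eq:local}Y'(s,s')=\rho_s\,Y(s,s')\,\rho_{s'}.\end{equation}
Multiplying out and using \eqref{eq:ptolemy} gives
\[R(a,e,b;\theta)\,\frac\rho e\,R(e,d,c;\sigma)=R(a,d,f;\theta'),\]
which is the case $(a,d)$. By \eqref{eq:ptolemy} and \eqref{eq:inverse}, the two products
\[R(a,e,b;\theta)\,\frac\rho e\,R(c,e,d;\sigma)^\dagger\qquad\text{and}\qquad R(f,a,d;\theta')^\dagger\,\frac\rho f\,R(f,c,b;\sigma')\]
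are both equal to
\[\begin{pmatrix}f&\sqrt{bf}\,\sigma'&b\\ \sqrt{df}\,\theta'&\sqrt{ac}-\sqrt{bd}\,\sigma\theta&\sqrt{be}\,\theta\\ d&\sqrt{de}\,\sigma&e\end{pmatrix}.\]
This is the case $(a,c)$.

The entry in position $(u,v)$ of each of our matrices has parity $u+v$. Hence $(Y_1DY_2)^\dagger=Y_2^\dagger\rho DY_1^\dagger$ for a crossing matrix $D$, and so $Y(s',s)=Y(s,s')^\dagger$. Thus the order of $s$ and $s'$ is immaterial.

Two successive flips reverse $a,b,e$ and negate $\theta$. As $R(p,q,r;-\theta)=\rho R(p,q,r;\theta)\rho$, they multiply $Y(s,s')$ by $\rho$ at $a$ and at $b$. The first flip reverses $b$ and the second reverses $a$. So, for a fixed pair of sides, \eqref{eq:local} holds for one flip if and only if it holds for the next. Up to order, every pair is labelled $(a,d)$ or $(a,c)$ in one of four successive flips. This proves \eqref{eq:local}.

Now consider a piece of curve from a corner $P$ to a side $s'$ not containing $P$. Let $s$ be the side at $P$ adjacent to $s'$. In both triangulations the piece contributes row $0$ or row $2$ of the matrix from $s$ to $s'$, according as $P$ is the initial or terminal point of $s$ in the anticlockwise direction. These rows are unaffected by $\rho_s$. Final pieces are handled by applying $\dagger$.

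The flip therefore inserts one factor $\rho$ whenever $\gamma$ passes through the side $b$. This cancels the factor $\rho$ caused by reversing the arc containing $b$. The argument concerns sides, so it remains valid when sides of the quadrilateral are glued together. For closed curves we also use that $\str$ is invariant under cyclic rotation of the product.

The only remaining curves are $f$ and $e$. Before the flip, $Z(f)=(ac+\sqrt{abcd}\,\sigma\theta+bd)/e=f$. The same computation for the next flip treats $e$.
\end{proof}

\section{Representation theory of a triangulation}\label{sec:rep}

Let $\La=\C Q/I$, where $I$ is generated by the compositions $p\to q\to r$ of consecutive arrows in a triangle. Without punctures, $\La$ is the gentle Jacobian algebra of \cite{ABCP}. With punctures it is infinite dimensional. A \emph{module} always means a finite dimensional nilpotent representation.

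Every module is a module over a string algebra, obtained from $\La$ by killing all long paths. Two letters can be consecutive in a string exactly when they meet the two different sides of their common arc. So strings are open curves and bands are primitive closed curves. For a representation $V$ of $\Gamma_\gamma$, let $\pi_*V$ be its push-forward, with $(\pi_*V)_i=\bigoplus_{\pi(k)=i}V_k$. By \cite{BR}, the indecomposable modules are the following.
\begin{itemize}
\item The \emph{string modules} $M_\gamma=\pi_*V$, where $\gamma$ is open and $V$ has $\C$ at each vertex and identity maps.
\item The \emph{band modules} $B_{\gamma,\lambda,m}=\pi_*V$, where $\gamma$ is primitive closed, and $V$ has $\C^m$ at each vertex, invertible maps, and monodromy a Jordan block with eigenvalue $\lambda\in\C^*$.
\end{itemize}
The \emph{type} of a module is the list of its indecomposable summands, with the parameters $\lambda$ forgotten.

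Define the \emph{index} by $(\ind M)_j=\dim\Ext^1(S_j,M)-\dim\Hom(S_j,M)$, and put $X^{\ind M}=\prod_jx_j^{(\ind M)_j}$. Let $\langle S_i,S_j\rangle$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$, extended linearly. Then
\[\prod_i\sqrt{x_i}^{\,\langle S_i,\be\rangle}=\hat y^{\be/2}:=\prod_j\hat y_j^{\,e_j/2}.\]
When $\La$ is finite dimensional, these are the index and the form used in \cite{CFGS}.

\begin{lemma}\label{lem:index}
We have $X^{\ind M_\gamma}=X_\gamma$ and $X^{\ind B_{\gamma,\lambda,m}}=X_\gamma^m$.
\end{lemma}
\begin{proof}
The relations are quadratic monomials. So the start of a projective resolution of $S_j$ shows that $\Hom(S_j,M)$ and $\Ext^1(S_j,M)$ are the homology at the first two terms of
\[0\to M_j\to\bigoplus M_q\to\bigoplus M_r.\]
The sums run over the sides $p$ of $j$, with triangle $(p,q,r)$, and $M$ is zero on the boundary. Hence $(\ind M)_j=-\dim M_j+\sum\dim\ker(M_q\to M_r)$. For a string module, these kernels are spanned by the targets of the arrows $p\to q$ of $\Gamma_\gamma$ and by the ends opposite $q$. This gives $X_\gamma$. For a band module there are no ends, and each vertex counts $m$ times.
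\end{proof}

For a constructible function $\varphi$ on a complex variety $\mathcal X$, write $\int_{\mathcal X}\varphi\,d\chi=\sum_cc\,\chi(\varphi^{-1}(c))$, where $\chi$ is the compactly supported Euler characteristic. This integral satisfies Fubini's theorem. It also satisfies \emph{localisation}: if a torus acts on $\mathcal X$ and preserves $\varphi$, then $\mathcal X$ may be replaced by the fixed locus \cite{BB}. For example, the variety of complete flags in $\C^l$ has Euler characteristic $l!$.

Each dimension vector admits finitely many types, and each type is constructible in the module variety by Chevalley's theorem. Therefore any function of the type is constructible.

\section{Tensoring with the algebra of dual numbers}\label{sec:dual}

Let $\Ltil=\La\otimes\C[\epsilon]/(\epsilon^2)$, and let $\widetilde M=M\oplus M\epsilon$ be the module induced from $M$. Write $\Gr_\be(\widetilde M)$ for the variety of its $\Ltil$-submodules of dimension vector $\be$. For such a submodule $N$, let $F(N)$ be the $\La$-module $\ker(\epsilon|_N)/N\epsilon$.

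\begin{definition}\label{def:CC}
Define $\mu$ on $\La$-modules by $\mu(L\oplus L')=\mu(L)\mu(L')$, $\mu(0)=1$ and
\[\mu(M_\gamma)=\wt(\gamma),\qquad\mu(B_{\gamma,\lambda,1})=\wt(\gamma),\qquad\mu(B_{\gamma,\lambda,m})=0\quad(m\geq2).\]
The \emph{super CC-map} is given by \eqref{eq:CC}. As usual, a shifted projective summand $P_i[1]$ represents the arc $i\in T$ and contributes a factor $x_i$.
\end{definition}

For any function $\varphi$ of the type, put
\[\mathcal I_\varphi(M)=\sum_\be\hat y^{\be/2}\int_{\Gr_\be(\widetilde M)}\varphi(F(N))\,d\chi,\]
so that $CC(\widetilde M)=X^{\ind M}\mathcal I_\mu(M)$. For a flag $U=(U_1\subseteq U_2)$ of submodules, write $\hat y^U=\hat y^{(\ud U_1+\ud U_2)/2}$.

\begin{lemma}\label{lem:flags}
We have $\mathcal I_\varphi(M)=\int_{U_1\subseteq U_2\subseteq M}\varphi(U_2/U_1)\,\hat y^U\,d\chi$.
\end{lemma}
\begin{proof}
Let $t\in\C^*$ act by $u+v\epsilon\mapsto u+tv\epsilon$. This map is $\La$-linear and conjugates $\epsilon$ to a multiple of itself. So it acts on $\Gr_\be(\widetilde M)$ and preserves the isomorphism class of $F(N)$. The fixed points are the submodules $U_1\oplus U_2\epsilon$ with $U_1\subseteq U_2$, and for these $F(N)=U_2/U_1$.
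\end{proof}

\subsection{A closed formula for $\mu$}
For each triangle $(p,q,r)$, a module $L$ gives a $3$-periodic complex $L_p\to L_q\to L_r\to L_p$. Call $L$ \emph{reduced} if each of these complexes has total homology of dimension at most one. This dimension is the number of ends of string summands of $L$ in the triangle. Hence $\mu(L)=0$ unless $L$ is reduced.

Fix a dimension vector $\be$. For each side $p$, adjoin odd variables $\psi_{p,1},\dots,\psi_{p,e_p}$ and put $[p]=\psi_{p,1}\cdots\psi_{p,e_p}$, where $e_p=0$ on the boundary. For $\Delta=(p,q,r)$, let $e_\Delta=e_p+e_q+e_r$ and
\[\omega_\Delta=\begin{cases}(-1)^{e_q}\,[p][q][r]&\text{if $e_\Delta$ is even,}\\(-1)^{(e_\Delta-1)/2}\,\theta_\Delta[p][q][r]&\text{if $e_\Delta$ is odd.}\end{cases}\]
This element is even, and is unchanged by rotating $(p,q,r)$. Let $i^R$ and $i^L$ be the sides of the arc $i$ in the triangles on its right and on its left. Define $\mu_\be$ by
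\begin{equation}\label{eq:mue}\prod_\Delta\omega_\Delta=\mu_\be\prod_i[i^R][i^L].\end{equation}
Thus $\mu_\be$ is, up to an explicit sign, the product of the $\theta_\Delta$ with $e_\Delta$ odd.

\begin{proposition}\label{prop:closed}
If $L$ is a reduced direct sum of string modules, then $\mu(L)=(-1)^{\dim\End L}\mu_{\ud L}$.
\end{proposition}
\begin{proof}
Let $L$ have $h$ summands and dimension vector $\be$. Number the standard basis of each $L_i$ by $1,\dots,e_i$. Let $\Omega$ be the product of the following even elements:
\begin{itemize}
\item $\psi_{q,v}\psi_{p,u}$, whenever an arrow $p\to q$ sends the basis vector $u$ to $v$;
\item $\theta_\Delta\psi_{q,u}$, whenever a string ends in $\Delta$ after crossing $q$ at the basis vector $u$.
\end{itemize}
Put $E=\sum_i\binom{e_i}2$ and $E'=\sum_\alpha\binom{\rk L_\alpha}2$, where $\alpha$ runs over the arrows of $Q$.

\emph{Step 1: grouping by strings.} Write the factors of one string $\gamma$ in the order in which $\gamma$ meets them. Each right turn costs a sign, and so does the final end. The two variables of each crossing are now adjacent. Putting them in the order $\psi_{i^R,u}\psi_{i^L,u}$ costs a sign for each crossing from left to right. So the string contributes $-\wt(\gamma)\prod\psi_{i^R,u}\psi_{i^L,u}$. Therefore
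\[\Omega=(-1)^{h+E}\mu(L)\prod_i[i^R][i^L].\]

\emph{Step 2: grouping by triangles.} At a side $p$, the basis splits into three classes. The class $I_p$ is the image of the incoming arrow, $O_p$ consists of the vectors not killed by the outgoing arrow, and $K_p$ consists of the ends. Order the classes by $I_p<K_p<O_p$.

An \emph{inversion at a side} is a pair $u<v$ with $u$ in a higher class than $v$. An \emph{inversion at an arrow} $p\to q$ is a pair in $O_p$ whose order the arrow reverses. Let $\inv$ be the total number of inversions.

Use the name of a class also for the increasing product of its variables. Up to the inversions at $p$, we have $[p]=I_pK_pO_p$. Up to the inversions at $\alpha\colon p\to q$, the factors belonging to $\alpha$ multiply to $(-1)^{\binom{\rk L_\alpha}2}I_qO_p$. If $(p,q,r)$ contains no end, then
\[(I_qO_p)(I_rO_q)(I_pO_r)=(-1)^{e_q}\,I_pO_p\,I_qO_q\,I_rO_r .\]
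Otherwise it contains exactly one end, say at $p$. The three ranks then add up to $(e_\Delta-1)/2$, and
\[K_p(I_qO_p)(I_rO_q)(I_pO_r)=(-1)^{(e_\Delta-1)/2}\,I_pK_pO_p\,I_qO_q\,I_rO_r .\]
Hence $\Omega=(-1)^{\inv+E'}\prod_\Delta\omega_\Delta$. Comparing with Step 1 gives
\[\mu(L)=(-1)^{h+E+E'+\inv}\mu_\be.\]

\emph{Step 3: counting endomorphisms.} Form a quiver whose vertices are the ordered pairs $(u,v)$ of basis vectors at a common vertex of $Q$. It has an arrow $(u,v)\to(\alpha u,\alpha v)$ whenever both images are non-zero. Its components are paths, because they immerse in the strings of $L$.

Let $g(u,v)$ be the coefficient of $v$ in the image of $u$ under a vertex-preserving linear map. This map is an endomorphism exactly when $g$ is constant on components, and $g(u,v)=0$ whenever $u$ is in a lower class than $v$ at some side. The diagonal components contribute $h$ to $\dim\End L$.

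Swapping $u$ and $v$ preserves the direction of arrows and fixes no off-diagonal vertex. So it preserves no off-diagonal component. These components therefore come in pairs $\{C,C'\}$. Counting unordered vertices minus unordered arrows shows that there are $E-E'$ such pairs.

At each of the two extremities of $C$ there is a side at which it cannot be continued. There $u$ and $v$ lie in different classes, since $|K_p|\leq1$. If the two class comparisons agree, exactly one of $C,C'$ supports an endomorphism. If they disagree, neither does. Moreover, they agree exactly when the number of inversions at the two extremities and along the arrows of $C$ is even. Each inversion belongs to exactly one pair $\{C,C'\}$. Thus $\dim\End L\equiv h+E-E'+\inv\pmod 2$, as required.
\end{proof}

\section{From submodules to states}\label{sec:loc}

\subsection{Unfolding a curve}
The next lemma is a weighted form of \cite[Theorem 1.2]{Po}, and it is proved by the same method of iterated gradings. Dimension vectors of representations of $\Gamma_\gamma$ are pushed forward to $Q$.

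\begin{lemma}\label{lem:unfold}
Let $\gamma$ be open or primitive closed, let $V$ be a representation of $\Gamma=\Gamma_\gamma$, and let $\varphi$ be a function of the type. Then
\[\mathcal I_\varphi(\pi_*V)=\int_{U_1\subseteq U_2\subseteq V}\varphi(\pi_*(U_2/U_1))\,\hat y^U\,d\chi.\]
\end{lemma}
\begin{proof}
Consider factorisations $\Gamma\xrightarrow{\xi}Q'\xrightarrow{\zeta}Q$ of $\pi$ into immersions, with $\xi$ surjective. Let $\mathcal I(Q')$ be the integral of $\varphi(\zeta_*(U_2/U_1))\hat y^U$ over the flags in $\xi_*V$. For $Q'=\pi(\Gamma)$ it is the left hand side, by Lemma~\ref{lem:flags}. For $Q'=\Gamma$ it is the right hand side. It suffices to show that, if $\xi$ is not injective on vertices, then $Q'$ can be replaced by a quiver with more vertices without changing $\mathcal I(Q')$.

We first find integer weights on the arrows of $Q'$, and a degree function on the vertices of $\Gamma$, with two properties. The degree increases along each arrow by the weight of its image, and it is non-constant on some fibre of $\xi$. Suppose that no such choice exists. Then every cocycle on $Q'$ that becomes a coboundary on $\Gamma$ is already a coboundary. So $H^1(Q',\mathbb Q)\to H^1(\Gamma,\mathbb Q)$ is injective. If $\Gamma$ is a path, then $Q'$ is a tree and the immersion $\xi$ is injective. If $\Gamma$ is a cycle, then $Q'$ has no leaves, so it is a cycle and $\xi$ is a covering. This covering has degree one because $\gamma$ is primitive. Both cases contradict our assumption.

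Let $t\in\C^*$ act on $\xi_*V$ through the degree. It sends flags to flags, and it changes $L=U_2/U_1$ by rescaling the arrows of $Q'$. With the relations pulled back from $Q$, the quiver $Q'$ defines a string algebra, so $L$ is a sum of string and band modules for $Q'$. Rescaling changes only their band parameters.

The functor $\zeta_*$ takes string modules to string modules. It takes a band module of size $m$, whose band maps onto the $\ell$th power of a primitive curve, to a sum of $\ell$ band modules of size $m$ on that curve. Hence the type of $\zeta_*L$ is invariant under the action.

We may therefore localise. The fixed flags are the graded ones. These are the flags for the image of $\Gamma$ in the $\mathbb Z$-cover of $Q'$ defined by the weights, and this image has more vertices than $Q'$.
\end{proof}

\begin{corollary}\label{cor:string}
Let $\gamma$ be open, and let $\varphi$ be a function of the type that agrees with $\mu$ on direct sums of string modules. Then $X^{\ind M_\gamma}\mathcal I_\varphi(M_\gamma)=Z(\gamma)$.
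\end{corollary}
\begin{proof}
Here $V$ is one-dimensional at each vertex. Its flags correspond to the states, via $\nu(k)=\dim U_{1,k}+\dim U_{2,k}$. The module $\pi_*(U_2/U_1)$ is the sum of the string modules of the components of $\nu^{-1}(1)$, so $\varphi$ takes the value $\wt(\nu)$ on it. Now apply Lemmas~\ref{lem:index} and~\ref{lem:unfold}.
\end{proof}

\subsection{Band modules}
For band modules of size $m\geq2$, the integral in Lemma~\ref{lem:unfold} is not a finite sum. We evaluate it by averaging over complete flags, as in Springer theory.

Complete flags $\Phi,\Phi'$ in $\C^m$ have \emph{relative position} $w\in\mathfrak S_m$ if, for some basis, $\Phi_j=\langle v_1,\dots,v_j\rangle$ and $\Phi'_j=\langle v_{w(1)},\dots,v_{w(j)}\rangle$ for all $j$. Let $1_w(\Phi,\Phi')$ be the indicator function of this condition. The following fact is the Euler characteristic counterpart of a point count going back to Kawanaka \cite{Ka}.

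\begin{lemma}\label{lem:jordan}
If $g$ is an invertible Jordan block, then $\tau(w):=\int1_w(\Phi,g\Phi)\,d\chi(\Phi)$ equals $1$ for every $w$.
\end{lemma}
\begin{proof}
Localising at the torus of a basis adapted to $\Phi$ and $\Phi''$ gives
\[\int1_v(\Phi,\Phi')1_w(\Phi',\Phi'')\,d\chi(\Phi')=1_{vw}(\Phi,\Phi'').\]
Since $1_v(\Phi,\Phi')=1_v(g\Phi,g\Phi')$, Fubini's theorem yields $\tau(vw)=\tau(wv)$. So we may assume that $w$ is a product of cycles $(j,j+1,\dots,j')$ on consecutive blocks.

If $1_w(\Phi,g\Phi)=1$, then the members of $\Phi$ at the ends of the blocks are $g$-stable, and hence uniquely determined. On each successive quotient $g$ is again a Jordan block. The induced flag there is $\langle v\rangle\subset\langle v,gv\rangle\subset\cdots$ for an arbitrary cyclic vector $v$. The lines spanned by cyclic vectors form the complement of a projective hyperplane. So the locus in question is a product of affine spaces.
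\end{proof}

Fix a primitive closed curve $\gamma$, and put $\kappa=\kappa(\gamma)$. Cut $\Gamma=\Gamma_\gamma$ at a vertex, obtaining a path $\Gamma^\circ$ with end vertices $0$ and $d$. A representation $L$ of $\Gamma$ is a representation $L^\circ$ of $\Gamma^\circ$ together with an isomorphism $g\colon L_0\to L_d$.

Given complete flags $\Phi$ in $L_0$ and $\Phi'$ in $L_d$, the triple $(L^\circ,\Phi,\Phi')$ is a representation of a longer quiver of type $A$. Decompose it into intervals. This writes $L^\circ$ as a sum of subpaths of $\Gamma^\circ$, and the two flags order the vertices of these subpaths over $0$ and over $d$. Glue the $j$th vertex over $0$ to the $j$th vertex over $d$, for each $j$. The result is a collection of open and closed curves. It depends only on the isomorphism class of the triple, and we denote its weight by $\wt(L^\circ,\Phi,\Phi')$.

\begin{lemma}\label{lem:average}
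If $l=\dim L_0$, then $\displaystyle\mu(\pi_*L)=\frac1{l!}\int\wt(L^\circ,\Phi,g\Phi)\,d\chi(\Phi)$.
\end{lemma}
\begin{proof}
If $L$ is a direct sum of two representations, localise by scaling one of them. The fixed flags are the shuffles of flags in the two summands, and the weight of a shuffle is the product of the two weights. The number of shuffles is a binomial coefficient, so the right hand side is multiplicative. We may therefore assume that $L$ is indecomposable.

If $L$ is a string, give degree $j$ to the $j$th interval of $L^\circ$ that it traverses. Then $g$ is homogeneous, so the corresponding action of $\C^*$ preserves the integrand. There are $l!$ fixed flags, and for each of them the gluing gives back the string.

If $L$ is a band, then $g$ is a Jordan block. When $(\Phi,g\Phi)$ has relative position $w$, the gluing gives one curve $\gamma^\ell$ for each $\ell$-cycle of $w$. The weight is $\prod(-\kappa^\ell)=(-\kappa)^l\operatorname{sgn}(w)$. By Lemma~\ref{lem:jordan}, the right hand side is $-\kappa$ for $l=1$ and $0$ for $l\geq2$.
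\end{proof}

\begin{proposition}\label{prop:band}
We have
\[CC(\widetilde{B_{\gamma,\lambda,m}})=\frac1{m!}\sum_{w\in\mathfrak S_m}\ \prod_{\text{cycles $o$ of }w}Z(\gamma^{|o|}).\]
\end{proposition}
\begin{proof}
Write $B_{\gamma,\lambda,m}=\pi_*V$, where $V^\circ$ has $\C^m$ at each vertex and identity maps, and $g$ is a Jordan block. Apply Lemma~\ref{lem:unfold}. Split the integral according to the dimensions $m_2,m_1,m_0$ of $U_{1,0}$, $U_{2,0}/U_{1,0}$ and $\C^m/U_{2,0}$.

Insert Lemma~\ref{lem:average}. Also integrate over the complete flags in $U_{1,0}$ and in $\C^m/U_{2,0}$, dividing by $m_2!\,m_0!$ to compensate. The three complete flags combine into one complete flag $\Phi$ in $\C^m$, and we obtain
\[\mathcal I_\mu(\pi_*V)=\sum_{m_0+m_1+m_2=m}\frac1{m_0!\,m_1!\,m_2!}\int\mathcal K(\Phi,g\Phi)\,d\chi(\Phi).\]
Here $\mathcal K(\Phi,\Phi')$ is an integral over the flags $U$ in $V^\circ$ that equal $(\Phi_{m_2}\subseteq\Phi_{m_2+m_1})$ at $0$ and $(\Phi'_{m_2}\subseteq\Phi'_{m_2+m_1})$ at $d$. Its integrand is $\hat y^U$, with the cut vertex counted once, times the weight of $U_2/U_1$ with the flags induced by $\Phi$ and $\Phi'$.

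Let $(\Phi,\Phi')$ have relative position $w$. Let $\Gamma_w$ be the $m$-fold cover of $\Gamma$ obtained by gluing $m$ copies of $\Gamma^\circ$ according to $w$. For $\mathbf c\in\{0,1,2\}^m$, let $k(w,\mathbf c)$ be the sum of $\wt(\nu)\prod_j\hat y_{\pi(j)}^{\nu(j)/2}$ over the states of $\Gamma_w$ that take the values $\mathbf c$ over the cut vertex.

The torus of a basis adapted to $\Phi$ and $\Phi'$ acts on $V^\circ$ by automorphisms. The fixed flags $U$ are exactly the states counted by $k(w,\mathbf c)$ for the sorted sequence $\mathbf c=(2^{m_2},1^{m_1},0^{m_0})$, and the weights agree. Hence $\mathcal K(\Phi,\Phi')=k(w,\mathbf c)$. By Lemma~\ref{lem:jordan}, the integral over $\Phi$ equals $\sum_wk(w,\mathbf c)$.

This sum is unchanged when $\mathbf c$ is permuted, as one sees by conjugating $w$. Since $\mathbf c$ has $m!/(m_0!\,m_1!\,m_2!)$ rearrangements,
\[\mathcal I_\mu(\pi_*V)=\frac1{m!}\sum_w\sum_{\mathbf c\in\{0,1,2\}^m}k(w,\mathbf c).\]
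The inner sum runs over all states of $\Gamma_w$, so it factors over the cycles of $w$. Multiplying by $X_\gamma^m$ and using Lemma~\ref{lem:index} gives the result.
\end{proof}

\section{Super Caldero--Chapoton map for marked surfaces}\label{sec:CC}

We can now evaluate the super CC-map on every module.

\begin{theorem}\label{thm:main}
Let $T$ be an ideal triangulation of a marked surface, with any orientation of its arcs.
\begin{enumerate}
\item For all modules $M$ and $M'$, we have $CC(\widetilde M\oplus\widetilde{M'})=CC(\widetilde M)\,CC(\widetilde{M'})$.
\item For every open curve $\gamma$, we have $CC(\widetilde{M_\gamma})=Z(\gamma)$. If $\gamma$ is an arc, this is the super lambda length $x_\gamma$.
\item For every primitive closed curve $\gamma$ and every $\lambda\in\C^*$,
\[\sum_{m\geq0}CC(\widetilde{B_{\gamma,\lambda,m}})\,z^m=\exp\sum_{\ell\geq1}\str(H_\gamma^\ell)\frac{z^\ell}\ell,\]
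where $B_{\gamma,\lambda,0}=0$. In particular, $CC(\widetilde{B_{\gamma,\lambda,1}})=\str H_\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), use Lemma~\ref{lem:flags} and localise by scaling $M'$. The fixed flags are the direct sums of a flag in $M$ and a flag in $M'$. Both $\mu$ and $\hat y^U$ are multiplicative on them, and the index is additive.

Part (2) is Corollary~\ref{cor:string} combined with Proposition~\ref{prop:flip}.

For (3), Lemma~\ref{lem:matrix} gives $Z(\gamma^\ell)=\str(H_\gamma^\ell)$. The statement then follows from Proposition~\ref{prop:band} and the exponential formula for the cycle indices of the symmetric groups.
\end{proof}

The next result is the form of the expansion that involves only ranks, dimension vectors and endomorphism rings.

\begin{theorem}\label{thm:hom}
For every arc $\gamma\notin T$,
\[x_\gamma=X^{\ind M_\gamma}\sum_\be\Bigg(\int_{\substack{N\in\Gr_\be(\widetilde{M_\gamma})\\F(N)\ \mathrm{reduced}}}(-1)^{\dim\End F(N)}\,\mu_{\ud F(N)}\,d\chi\Bigg)\prod_{i=1}^n\sqrt{x_i}^{\,\langle S_i,\be\rangle},\]
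where $\mu_{\ud F(N)}$ is given by \eqref{eq:mue}.
\end{theorem}
\begin{proof}
Put $\varphi(L)=(-1)^{\dim\End L}\mu_{\ud L}$ if $L$ is reduced, and $\varphi(L)=0$ otherwise. By Proposition~\ref{prop:closed}, $\varphi$ agrees with $\mu$ on direct sums of string modules. In view of Corollary~\ref{cor:string} and Proposition~\ref{prop:flip}, it remains to check that $\varphi$ is a function of the type.

Being reduced depends only on the type. By \cite{CB,Kr}, the dimension of the space of maps between two string or band modules does not depend on the band parameters, with one exception. From $B_{\delta,\lambda,m}$ to $B_{\delta,\lambda',m'}$ there are $\min(m,m')$ additional dimensions when $\lambda=\lambda'$. In $\End L$, the additional terms between distinct summands occur in equal pairs. Those from a summand to itself are always present. So the parity of $\dim\End L$ depends only on the type.
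\end{proof}

Consider a finite collection of essential curves between marked points, none of them a boundary segment, together with finitely many triples $(\gamma,\lambda,m)$ with $\gamma$ primitive closed. For each triangulation $T$, it determines a direct sum $E_T$ of induced string modules, induced band modules and shifted projectives. Every induced module arises in this way.

\begin{corollary}\label{cor:flip}
If $T$ and $T'$ are related by flips, and their coordinates by the super Ptolemy relations, then $CC(E_T)=CC(E_{T'})$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:band}, both sides are the same polynomial in the elements $Z(\delta)$. These are invariant by Proposition~\ref{prop:flip}.
\end{proof}

\begin{remark}
Suppose that $T$ triangulates a polygon without internal triangles and carries the default orientation of \cite{MOZ1}. Along the longest arc, each arc crossed after the first points away from the vertex it shares with the preceding one. So a right turn is followed by a crossing from left to right, and a left turn by a crossing from right to left. The sign $\kappa$ of a substring is therefore the sign of its first crossing, and its weight is the product of its two odd variables in the positive order. The non-empty Grassmannians are points \cite[Lemma 6.3]{CFGS}. Thus Theorem~\ref{thm:main}(2) specialises to \cite[Theorem 6.6]{CFGS}.
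\end{remark}

Our last example shows that the integral in \eqref{eq:CC} is needed, and that the signs detect the spin structure.

\begin{example}\label{ex}
Take the annulus with one marked point on each boundary component, so that $Q$ is the Kronecker quiver $1\rightrightarrows2$. Let $\sigma$ and $\theta$ be the odd coordinates on the right and on the left of arc $2$, and put $\eta=\sigma\theta$. Let $s=1$ if $\sigma$ is also on the right of arc $1$, and $s=-1$ otherwise. The two values of $s$ give the two spin structures.

Let $\gamma$ be the arc with string $2\leftarrow1\to2$. Then $X^{\ind M_\gamma}=x_1^3x_2^{-2}$ and $\hat y^{\be/2}=x_2^{e_1}x_1^{-e_2}$. We have $\mu(S_2)=\eta$ and $\mu(S_1)=\mu(M_\gamma)=s\eta$, while $\mu$ vanishes on the strings of dimension two. Summing over states gives
\[CC(\widetilde{M_\gamma})=\frac{(x_1^2+\eta x_1+1)^2+s\eta\,x_2(x_1^2+1)+x_2^2}{x_1x_2^2}.\]
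This agrees with flipping first arc $2$ and then arc $1$, which gives $x_2x'=x_1^2+1+\eta x_1$ and $x_1x_\gamma=x'^2+1+s\eta x'$.

For $\be=(0,2)$, the coefficient of $X^{\ind M_\gamma}\hat y^{\be/2}$ is $2$, whereas $\Gr_\be(\widetilde{M_\gamma})$ is a quadric cone of Euler characteristic $3$. So the coefficient is not $\chi(\Gr_\be(\widetilde{M_\gamma}))$ times a signed monomial in the odd variables. In \eqref{eq:CC}, the vertex of the cone has $F(N)=S_2\oplus S_2$ and contributes $\eta^2=0$. Its complement has $F(N)=0$ and contributes $2$.

Finally, the core curve $\delta$ of the annulus has $\kappa(\delta)=s$, and
\[CC(\widetilde{B_{\delta,\lambda,1}})=\frac{x_1^2+x_2^2+1}{x_1x_2}+\eta\Big(\frac1{x_2}+\frac s{x_1}\Big)-s=\frac{x_2+x'+s\eta}{x_1}-s.\]
The last expression is symmetric in $x_2$ and $x'$, as Corollary~\ref{cor:flip} predicts.
\end{example}

\end{document}
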